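\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Quartically hyponormal weighted shifts \\
can be obtained from a quadratic estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of determinants and machine computation, of the
theorem of Curto and Lee that separates quartic hyponormality from
$3$-hyponormality. The same proof yields, for each $k\geq 4$, an explicit
weighted shift that is weakly $k$-hyponormal but not $(k-1)$-hyponormal.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex Hilbert space $\mathcal{H}$ with
inner product $(\cdot,\cdot)$, and write $[A,B]:=AB-BA$. One calls $T$
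\textit{hyponormal} if $[T^{\ast},T]\geq 0$, and $k$-\textit{hyponormal} if
the operator matrix $([T^{\ast j},T^{i}])_{i,j=1}^{k}$ is positive. For
$h_{0},\dots,h_{k}\in\mathcal{H}$ we have
\[
\sum_{i,j=0}^{k}(T^{i}h_{j},T^{j}h_{i})
=\Big\|\sum_{j=0}^{k}T^{\ast j}h_{j}\Big\|^{2}
+\sum_{i,j=1}^{k}([T^{\ast j},T^{i}]h_{j},h_{i}),
\]
and $h_{0}$ can be chosen to cancel the first term on the right. Hence $T$ is
$k$-hyponormal exactly when
\begin{equation}\label{BH}
\sum_{i,j=0}^{k}(T^{i}h_{j},T^{j}h_{i})\geq 0
\qquad(h_{0},\dots,h_{k}\in\mathcal{H}).
\end{equation}
By the Bram--Halmos theorem \cite{Bra}, these conditions for all $k$ together
characterize subnormal operators. A less demanding property is \textit{weak
$k$-hyponormality}, which asks that $p(T)$ be hyponormal for all polynomials
$p$ with $\deg p\leq k$ and $p(0)=0$. For $k=2,3,4$ it is known as
\textit{quadratic}, \textit{cubic} and \textit{quartic} hyponormality.

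The usual test cases for these notions are the \textit{weighted shifts}
$W_{\alpha}e_{n}:=\alpha_{n}e_{n+1}$, where $\{e_{n}\}_{n\geq 0}$ is an
orthonormal basis and $\alpha$ is a bounded positive sequence. We work
throughout with the weights
\[
\alpha(x):\qquad \alpha_{0}:=\sqrt{x},\qquad
\alpha_{n}:=\sqrt{\tfrac{n+2}{n+3}}\quad(n\geq 1),
\]
where $x>0$. Curto and Lee \cite[Theorem 4]{CL} determined when
$W_{\alpha(x)}$ is $k$-hyponormal, and proved that it is quartically
hyponormal for $x\leq\frac{667}{990}$. Since $3$-hyponormality stops at
$x=\frac{200}{297}$, this separates the two properties. Their first result
comes from Hilbert-type determinants. For the second, they move surplus
positivity from six blocks of a quadratic form into a seventh, and then test
the nested determinants of a $4\times 4$ matrix with three complex parameters.

Earlier, Curto \cite{Cu} had separated quadratic hyponormality from
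$2$-hyponormality, Jung and Park \cite{JP} had done the same for cubic
hyponormality, and Exner, Jung and Park \cite{EJP} had separated quartic
hyponormality from $4$-hyponormality. Curto and Putinar \cite{CP} showed,
without a concrete example, that an operator can be weakly $k$-hyponormal for
all $k$ and fail to be $2$-hyponormal. A general formula for the
$k$-hyponormality of one-step extensions of subnormal shifts is due to Jung
and Li \cite{JL}. After \cite{CL}, Baek, Jung and Moon \cite{BJM} improved the
number $\frac{667}{990}$ slightly with a computer algorithm, and Kim and Kwon
\cite{KK} also studied quartic hyponormality for a Bergman tail. Our concern
is the proof, and we do not claim that our constant is the best one known.

In this paper both parts of the Curto--Lee theorem are derived from one
contraction, which lowers by one the degree in $\bar z$ of a polynomial in $z$
and $\bar z$. The key point is that it preserves the shape $f+\bar pg$ of the
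polynomials that test weak hyponormality. Thus $k$-hyponormality descends to
degree zero, and weak $k$-hyponormality descends to degree two, where it is
enough to complete squares.

Three ingredients are borrowed. Testing (weak) hyponormality with a linear
functional on $\mathbb{C}[z,\bar z]$, as in Proposition \ref{model}, goes back
to Agler \cite{Ag}, McCullough and Paulsen \cite{MP}, and Curto and Putinar
\cite{CP}. Identity (\ref{cauchy}) is the elimination step for Cauchy's
determinant, familiar from the proof of M\"{u}ntz's theorem
\cite[Chapter 6]{Che}. Lemma \ref{two} uses, in degree two, the idea from
\cite{CL} of drawing positivity from neighboring blocks. Everything we need is
proved below.

\section{Main Results}

We first restate both properties as extremal problems on the unit disk
$\mathbb{D}$. With $dA$ denoting area measure, give $\mathbb{C}[z,\bar z]$ the
inner product
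\[
\langle u,v\rangle:=\frac{1}{\pi}\int_{\mathbb{D}}u\bar v\,|z|^{2}\,dA
\]
and the corresponding norm $\|\cdot\|$. Call $j-i$ the \textit{frequency} of
$\bar z^{i}z^{j}$. Monomials of different frequencies are orthogonal, while
\begin{equation}\label{gram}
\langle\bar z^{i}z^{i+d},\bar z^{l}z^{l+d}\rangle=\frac{1}{i+l+d+2}.
\end{equation}
Consider the sets
\begin{align*}
\mathcal{P}_{k}&:=\{f_{0}+\bar zf_{1}+\dots+\bar z^{k}f_{k}:
 f_{0},\dots,f_{k}\in\mathbb{C}[z]\},\\
\mathcal{Q}_{k}&:=\{f+\bar pg: f,g,p\in\mathbb{C}[z],\ \deg p\leq k,\
 p(0)=0\}\subseteq\mathcal{P}_{k},
\end{align*}
and the numbers
\[
\mu_{k}:=\inf\{\|u\|^{2}:u\in\mathcal{P}_{k},\ u(0)=1\},\qquad
\nu_{k}:=\inf\{\|u\|^{2}:u\in\mathcal{Q}_{k},\ u(0)=1\}.
\]

\begin{proposition}\label{model}
Let $k\geq 1$ and $\varepsilon:=\frac{1}{2}-\frac{1}{3x}$. Then
$W_{\alpha(x)}$ is $k$-hyponormal if and only if $\varepsilon\leq\mu_{k}$, and
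it is weakly $k$-hyponormal if and only if $\varepsilon\leq\nu_{k}$.
\end{proposition}

\begin{proof}
Put $\langle u,v\rangle_{x}:=\langle u,v\rangle-\varepsilon
u(0)\overline{v(0)}$. The powers of $z$ are orthogonal for this form, with
$\langle 1,1\rangle_{x}=\frac{1}{3x}$ and
$\langle z^{n},z^{n}\rangle_{x}=\frac{1}{n+2}$ for $n\geq 1$. The successive
ratios of these numbers are the $\alpha_{n}^{2}$. We may therefore identify
$W_{\alpha(x)}$ with multiplication by $z$ on the completion of
$(\mathbb{C}[z],\langle\cdot,\cdot\rangle_{x})$, and by density it suffices to
test (\ref{BH}) on polynomials.

Since $\langle u,v\rangle_{x}$ depends only on the product $u\bar v$, for
$p,f_{0},\dots,f_{m}\in\mathbb{C}[z]$ we have
\[
\sum_{i,j=0}^{m}\langle p^{i}f_{j},p^{j}f_{i}\rangle_{x}
=\|u\|^{2}-\varepsilon|u(0)|^{2},
\qquad\text{where } u:=\sum_{j=0}^{m}\bar p^{\,j}f_{j}.
\]
Taking $p=z$ and $m=k$, we see that $k$-hyponormality means
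$\|u\|^{2}\geq\varepsilon|u(0)|^{2}$ on $\mathcal{P}_{k}$. Taking $m=1$ and
letting $p$ vary, we see that weak $k$-hyponormality means the same inequality
on $\mathcal{Q}_{k}$. Both sets are closed under scalar multiplication, so the
result follows.
\end{proof}

For $k\geq 1$, define a linear map $R_{k}$ of $\mathcal{P}_{k}$ onto
$\mathcal{P}_{k-1}$ by
\[
R_{k}(\bar z^{i}z^{j}):=\frac{k-i}{k+j+2}\,\bar z^{i}z^{j}
\qquad(0\leq i\leq k,\ j\geq 0).
\]

\begin{lemma}\label{lower}
The map $R_{k}$ is a contraction, and
\[
\mu_{k}=\Big(\frac{k}{k+2}\Big)^{2}\mu_{k-1}\quad(k\geq 1),\qquad
\nu_{k}\geq\Big(\frac{k}{k+2}\Big)^{2}\nu_{k-1}\quad(k\geq 2).
\]
\end{lemma}

\begin{proof}
Let $E$ be the orthogonal projection of $\mathcal{P}_{k}$ onto
$\ker R_{k}=\bar z^{k}\mathbb{C}[z]$. By (\ref{gram}), it is given by
$E(\bar z^{i}z^{i+d})=\frac{2k+s}{i+k+s}\,\bar z^{k}z^{k+d}$, where $s:=d+2$.
We claim that
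\begin{equation}\label{isom}
\langle u,v\rangle-\langle Eu,Ev\rangle=\langle R_{k}u,R_{k}v\rangle
\qquad(u,v\in\mathcal{P}_{k}).
\end{equation}
Both maps preserve frequencies, so we need only check this for
$u=\bar z^{i}z^{i+d}$ and $v=\bar z^{l}z^{l+d}$. It then reads
\begin{equation}\label{cauchy}
\frac{1}{i+l+s}-\frac{2k+s}{(i+k+s)(l+k+s)}
=\frac{k-i}{i+k+s}\cdot\frac{k-l}{l+k+s}\cdot\frac{1}{i+l+s},
\end{equation}
which holds because $(i+k+s)(l+k+s)-(2k+s)(i+l+s)=(k-i)(k-l)$.

Thus $\|R_{k}u\|=\|u-Eu\|\leq\|u\|$. Since also
$(R_{k}u)(0)=\frac{k}{k+2}u(0)$, we obtain
$\mu_{k}\geq(\frac{k}{k+2})^{2}\mu_{k-1}$. Equality holds because every
$v\in\mathcal{P}_{k-1}$ has a preimage of the same norm: if $R_{k}u=v$, take
$u-Eu$.

Finally, the multiplier defining $R_{k}$ is a function of $i$ times a function
of $j$. Explicitly, if $f=\sum f_{j}z^{j}$, $g=\sum g_{j}z^{j}$ and
$p=\sum_{i=1}^{k}p_{i}z^{i}$, then
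\[
R_{k}(f+\bar pg)=\sum_{j}\frac{kf_{j}z^{j}}{k+j+2}
+\Big(\sum_{i=1}^{k-1}(k-i)\bar p_{i}\bar z^{i}\Big)
\Big(\sum_{j}\frac{g_{j}z^{j}}{k+j+2}\Big).
\]
So $R_{k}$ maps $\mathcal{Q}_{k}$ into $\mathcal{Q}_{k-1}$, and the inequality
for $\nu_{k}$ follows in the same way as the one for $\mu_{k}$.
\end{proof}

\begin{lemma}\label{two}
We have $\nu_{2}\geq\frac{1}{28}$.
\end{lemma}

\begin{proof}
Let $u=f+\bar pg=\sum c_{ij}\bar z^{i}z^{j}\in\mathcal{Q}_{2}$, and let
$u_{d}$ be its part of frequency $d$. Write $u_{0}=a+b|z|^{2}+c|z|^{4}$, so
that $a=u(0)$. Since $c_{ij}=\bar p_{i}g_{j}$ for $i\geq 1$,
\begin{equation}\label{minor}
c_{12}c_{21}=c_{11}c_{22}=bc.
\end{equation}
For scalars $\xi,\eta$, formula (\ref{gram}) gives
\[
\|\xi\bar z+\eta\bar z^{2}z\|^{2}=\|\xi z+\eta\bar zz^{2}\|^{2}
=\tfrac{1}{3}\big|\xi+\tfrac{3}{4}\eta\big|^{2}+\tfrac{1}{80}|\eta|^{2}.
\]
Apply this to $u_{-1}=c_{10}\bar z+c_{21}\bar z^{2}z$ and to
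$R_{2}u_{1}=\frac{2}{5}c_{01}z+\frac{1}{6}c_{12}\bar zz^{2}$. As $R_{2}$ is a
contraction, the arithmetic--geometric mean inequality and (\ref{minor}) yield
\[
\|u_{-1}\|^{2}+\|u_{1}\|^{2}
\geq\tfrac{1}{80}\big(|c_{21}|^{2}+\tfrac{1}{36}|c_{12}|^{2}\big)
\geq\tfrac{1}{240}|bc|.
\]
Consequently,
\begin{align*}
\|u\|^{2}&\geq\|u_{0}\|^{2}-\tfrac{1}{240}\operatorname{Re}(b\bar c)\\
&=\tfrac{1}{2}|a|^{2}+\tfrac{1}{4}|b|^{2}+\tfrac{1}{6}|c|^{2}
+\operatorname{Re}\big(\tfrac{2}{3}a\bar b+\tfrac{1}{2}a\bar c
+\tfrac{19}{48}b\bar c\big)\\
&=\tfrac{1}{4}\big|\tfrac{4}{3}a+b+\tfrac{19}{24}c\big|^{2}
+\tfrac{1}{18}\big|a-\tfrac{c}{4}\big|^{2}
+\tfrac{5}{48}\big|\tfrac{c}{4}\big|^{2}.
\end{align*}
Since $a=(a-\frac{c}{4})+\frac{c}{4}$, the Cauchy--Schwarz inequality gives
$|a|^{2}\leq(18+\frac{48}{5})\|u\|^{2}\leq 28\|u\|^{2}$.
\end{proof}

We can now prove the theorem of Curto and Lee, with its second part extended
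to every degree.

\begin{theorem}\label{main}
Let $x>0$ and $N_{k}:=(k+1)(k+2)$.\newline
(i) For $k\geq 1$, the shift $W_{\alpha(x)}$ is $k$-hyponormal if and only if
\[
x\leq H_{k}:=\frac{2(k+1)^{2}(k+2)^{2}}{3k(k+3)(k^{2}+3k+4)}.
\]
(ii) For $k\geq 2$, the shift $W_{\alpha(x)}$ is weakly $k$-hyponormal
whenever
\[
x\leq G_{k}:=\frac{2N_{k}^{2}}{3(N_{k}^{2}-10)}.
\]
In particular, it is quartically hyponormal for $x\leq G_{4}=\frac{60}{89}$,
and hence for $x\leq\frac{667}{990}$.
\end{theorem}

\begin{proof}
(i) The powers of $z$ are orthogonal, so $\mu_{0}=\|1\|^{2}=\frac{1}{2}$. By
Lemma \ref{lower},
\[
\mu_{k}=\frac{1}{2}\prod_{m=1}^{k}\Big(\frac{m}{m+2}\Big)^{2}
=\frac{2}{N_{k}^{2}}.
\]
The condition $\frac{1}{2}-\frac{1}{3x}\leq\mu_{k}$ of Proposition \ref{model}
is therefore $x\leq 2N_{k}^{2}/\big(3(N_{k}^{2}-4)\big)$. This bound equals
$H_{k}$, since $N_{k}-2=k(k+3)$ and $N_{k}+2=k^{2}+3k+4$.

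(ii) By Lemmas \ref{lower} and \ref{two},
\[
\nu_{k}\geq\frac{1}{28}\prod_{m=3}^{k}\Big(\frac{m}{m+2}\Big)^{2}
=\frac{144}{28N_{k}^{2}}>\frac{5}{N_{k}^{2}}.
\]
The hypothesis $x\leq G_{k}$ says that
$\frac{1}{2}-\frac{1}{3x}\leq 5/N_{k}^{2}$, so Proposition \ref{model}
applies. Lastly, $N_{4}=30$ gives $G_{4}=\frac{60}{89}$, and
$667\cdot 89=59363<59400=60\cdot 990$.
\end{proof}

\begin{corollary}
Let $k\geq 4$. Then $H_{k-1}<G_{k}$, and for $H_{k-1}<x\leq G_{k}$ the shift
$W_{\alpha(x)}$ is weakly $k$-hyponormal but not $(k-1)$-hyponormal. For
$k=4$ this is the interval $\frac{200}{297}<x\leq\frac{60}{89}$.
\end{corollary}

\begin{proof}
The increasing function $\frac{1}{2}-\frac{1}{3x}$ takes the values
$2/N_{k-1}^{2}$ at $H_{k-1}$ and $5/N_{k}^{2}$ at $G_{k}$. The first is the
smaller, because
$(N_{k}/N_{k-1})^{2}=(1+\frac{2}{k})^{2}\leq\frac{9}{4}<\frac{5}{2}$. Now
apply Theorem \ref{main}.
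\end{proof}

\end{document}
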